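\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title{Unimodular random graphs with no infinite clique minor are sofic,\\ and planar graphings need not be treeable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a unimodular random graph is sofic if it almost surely has no infinite clique minor. This extends the theorems of Tim\'ar on one-ended planar graphs, of Ishikura on planar graphs, and of Xiang and Zou on graphs with a finite excluded minor, and it answers a question of Xiang and Zou. We also construct a 3-regular planar graphing whose equivalence relation is not treeable, and is not even an increasing union of treeable relations. This answers a question of Jard\'on-S\'anchez in the negative.
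\end{abstract}

\section{Introduction, definitions}
\subsection{Results and motivation}

Let $K_\infty$ be the complete graph on a countably infinite set. A unimodular random graph is \emph{strongly sofic} if each of its unimodular markings is a local weak limit of finite marked graphs. The remaining definitions are in Subsection \ref{definitions}.

\begin{theorem}\label{sofic}
Every unimodular random graph that almost surely has no $K_\infty$ minor is strongly sofic.
\end{theorem}

There is no assumption on the degrees or on the number of ends. Every countable graph is a subgraph of $K_\infty$, so the theorem covers every countable excluded minor. Some hypothesis is needed, since the Aldous--Lyons conjecture \cite{AL} is false \cite{BCLV,BCV}.

Tim\'ar \cite{T}, building on Angel, Hutchcroft, Nachmias and Ray \cite{AHNR}, proved that unimodular random one-ended planar graphs are sofic. Sol\'e-Pi \cite{S} treated one-ended graphs with a finite excluded minor, and quasi-transitive graphs with a countable excluded minor. Ishikura \cite{I} treated all planar graphs. Xiang and Zou \cite{XZ} then allowed any finite excluded minor, and asked whether it may be countably infinite. Theorem \ref{sofic} answers this question, and its proof uses their theorem as an input.

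Tim\'ar obtained soficity from a unimodular spanning tree. By results of Conley, Gaboriau, Marks and Tucker-Drob \cite{CGMT} and Jard\'on-S\'anchez \cite{J}, a tree on the vertex set can be found without extra randomness: a planar graphing is treeable if its components are one-ended or, more generally, accessible. (A graph is accessible if any two ends can be separated by a bounded number of edges.) Jard\'on-S\'anchez \cite[Question 1]{J} asked whether planarity alone suffices, and this was left open in \cite{I}. We show that it does not, even approximately.

\begin{theorem}\label{tree}
There are a 3-regular unimodular random planar graph $G$ and an $\eps>0$ with the following property. Let $T$ be any factor of iid forest on $V(G)$, not necessarily a subgraph of $G$. Then the root and a uniformly chosen neighbor lie in different components of $T$ with probability at least $\eps$.
\end{theorem}

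\begin{corollary}\label{cor}
Let $G$ be as in Theorem \ref{tree}.
\begin{itemize}
\item[(i)] The Bernoulli graphing of $G$ is 3-regular and planar. Its equivalence relation is neither treeable nor an increasing union of treeable relations.
\item[(ii)] The free minimal and the free uniform spanning forests of $G$ are disconnected with positive probability.
\end{itemize}
\end{corollary}

\begin{proof}
Treeings of an increasing, exhausting sequence of subrelations would be factor of iid forests for which the probability in Theorem \ref{tree} tends to $0$. This gives (i). The free minimal spanning forest is a factor of iid by definition. By \cite{O}, the free uniform spanning forest is a factor of iid through one Borel rule for all infinite connected locally finite simple graphs. This gives (ii).
\end{proof}

By (ii), the connectivity of the free uniform spanning forest, on which \cite{AHNR} and \cite{T} rest, does not extend to all unimodular random planar graphs. That possibility was raised in \cite{PT}. Jard\'on-S\'anchez also asked whether every locally finite Borel graph has a Borel tree decomposition separating all ends, and observed that this would make planar graphings treeable. By (i), the answer is again negative.

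The closest earlier example known to us is due to Bursics, Greb\'ik and Vidny\'anszky \cite{BGV}. It is a graphing of a Bernoulli action of a free group with no spanning subtreeing, but its relation is treeable. Their proof and ours both exploit entropy constraints on factors of iid. The constraint we use is in the spirit of Fr\k{a}czyk's theorem that sparse factors of iid on exact groups are almost hyperfinite \cite{F}.

Theorem \ref{tree} does not exclude a unimodular spanning tree that is not a factor of iid. Whether such a tree exists in every unimodular random planar graph remains open, as does the related \cite[Problem 1.7]{S}.

\subsection{Unimodular random graphs, graphings, soficity}\label{definitions}

A random connected locally finite rooted graph $(G,o)$, possibly with marks, is \emph{unimodular} if it satisfies the mass transport principle
\[
\mathbb E\sum_x f(G,o,x)=\mathbb E\sum_x f(G,x,o)
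\]
for all isomorphism-invariant Borel $f\ge0$. It is \emph{sofic} if it is a local weak limit of uniformly rooted finite graphs. Give the vertices iid uniform labels. A \emph{factor of iid}, or simply a \emph{factor}, is a set of vertices or of pairs of vertices obtained from the labelled graph by an isomorphism-equivariant Borel rule that does not use the root.

A \emph{measured graph} is a locally finite Borel graph on a standard Borel space with a $\sigma$-finite measure that is preserved by every partial Borel bijection moving points within their components. It is a \emph{graphing} if the measure has total mass one. Its equivalence relation is that of lying in the same component. A relation is \emph{treeable} if it is the relation of a Borel forest, up to a null set. The \emph{Bernoulli graphing} of $(G,o)$ is the space of labelled samples, two of them being adjacent if they differ by moving the root to a neighbor. Borel forests inside its relation correspond to factor forests on $V(G)$.

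A measured graph is \emph{sofic} if its relation is sofic in the sense of Elek and Lippner \cite{EL} on every set of finite positive measure. We need only the following facts; see \cite{EL,DKP}, \cite[Section 2.1]{I} and \cite[Section 5 and Lemma A.1]{XZ}.
\begin{itemize}
\item[(S1)] Relations with finite classes are sofic. Soficity passes to restrictions to Borel sets, to increasing unions, to countable unions of invariant sets, and to free products.
\item[(S2)] A unimodular marked graph is sofic if its Bernoulli graphing is sofic.
\end{itemize}

\section{Soficity of graphs with no infinite clique minor}

\subsection{Some tools: finite excluded minors, the structure theorem}

\begin{theorem}[Xiang, Zou {\cite[Theorem 1.2]{XZ}}]\label{XZ}
If no component of a measured graph has a $K_p$ minor, for some fixed finite $p$, then the measured graph is sofic.
\end{theorem}

Given a tree decomposition with bags $V_t$, the \emph{torso} at $t$ is the graph induced on $V_t$, with $V_t\cap V_{t'}$ made into a clique for every neighbor $t'$ of $t$.

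\begin{theorem}[Robertson, Seymour, Thomas \cite{RST}; see also \cite{DT}]\label{RST}
A graph with no $K_\infty$ minor has a tree decomposition such that
\begin{itemize}
\item[(a)] for each $t$ there is a finite $p$ such that the torso at $t$ has no $K_p$ minor;
\item[(b)] $\liminf_i|V_{t_i}\cap V_{t_{i+1}}|<\infty$ along every infinite path $t_1t_2\ldots$ of the tree.
\end{itemize}
\end{theorem}

A \emph{clique model of order $s$} is a family of $s$ disjoint, connected, pairwise adjacent vertex sets, called branch sets. It \emph{lies in} a vertex set $A$ if $A$ contains one of its branch sets. Write $\partial A$ for the edge boundary of $A$, and $A^c$ for the complement of $A$ in its connected graph.

If $s\ge|\partial A|+2$, then the model lies in exactly one of $A$ and $A^c$. Indeed, at most $|\partial A|$ branch sets meet both sides, and any two branch sets are joined by $s-1$ edge-disjoint paths. We say that $A$ \emph{separates} two such models if they lie on different sides.

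\begin{lemma}\label{chain}
Let $C$ be a connected graph with degrees at most $\Delta$. For $i\geq 1$, let $K^i$ be a clique model in $C$ of order at least $i+2$. Suppose that for $j>i$ no set $A$ with $|\partial A|\le i$ separates $K^i$ and $K^j$. Then $C$ has a $K_\infty$ minor.
\end{lemma}

\begin{proof}
Otherwise take a decomposition as in Theorem \ref{RST}. For an oriented tree edge $e=tt'$, let $A_e$ consist of the vertices that occur only in bags on the side of $t'$. Then $|\partial A_e|\le\Delta|V_t\cap V_{t'}|$, which is finite by (a). Call $e$ \emph{forward} if $K^i$ lies in $A_e$ for some $i\ge|\partial A_e|$, or equivalently for all such $i$. An edge and its reverse cannot both be forward.

Suppose that no forward edge leaves some node $t$, and take $p$ as in (a). All sets $V_t\cap V_{t'}$ have fewer than $p$ elements, so no branch set of $K^{\Delta p}$ is contained in any $A_{tt'}$. Hence every branch set meets $V_t$. Their traces on $V_t$ form a clique model of order more than $p$ in the torso, a contradiction.

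So there is an infinite path of forward edges. By (b), some fixed $K^i$ lies in $A_e$ for infinitely many edges $e$ of this path. One of its branch sets is then contained in infinitely many of these sets. But they decrease to the empty set.
\end{proof}

\subsection{Cutting along small edge cuts}

The next lemma uses the thin cuts of Dicks and Dunwoody \cite[Chapter II]{DD}, and the passage from nested cuts to free products of Tserunyan \cite{Ts} and Jard\'on-S\'anchez \cite{J}. A clique model in a contraction of $C$ is regarded as a model in $C$ by taking preimages.

\begin{lemma}\label{pieces}
Let $\G$ be a measured graph of bounded degree and let $k\ge1$. There is a measured graph $\G'$ of bounded degree, each of whose components is a \emph{piece} of a component $C$ of $\G$, obtained from $C$ by contracting disjoint connected sets, such that the following hold.
\begin{itemize}
\item[(i)] A Borel union of pieces is null if and only if the components they come from form a null set.
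\item[(ii)] $\G$ is sofic on an invariant Borel set if $\G'$ is sofic on the union of all the corresponding pieces.
\item[(iii)] Two clique models of order at least $2k+2$ in the same piece of $C$ are not separated by any $A\subset V(C)$ with $|\partial A|\le k$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a nonempty proper set $A\subset V(C)$ with finite boundary \emph{thin} if neither $A$ nor $A^c$ is a disjoint union of two sets with strictly smaller boundaries. Both sides of a thin set are connected. Two sets $A,B$ \emph{cross} if all four \emph{corners} $A\cap B$, $A\cap B^c$, $A^c\cap B$, $A^c\cap B^c$ are nonempty. A family with no crossing pair is \emph{nested}.

Each edge lies in only finitely many cuts of size at most $k$ with both sides connected \cite{TW}. If thin sets $A$ and $B$ cross, then both $B$ and $B^c$ contain an edge of $\partial A$. So $\partial B$ meets any fixed finite connected subgraph containing $\partial A$. Hence crossing defines a locally finite Borel graph on the thin cuts $\{A,A^c\}$ of size at most $k$, which we code by their boundaries. Such graphs have Borel maximal independent sets \cite{KST}. We can therefore choose Borel families $\N_1\subset\dots\subset\N_k$, closed under complements, such that $\N_j$ is a maximal nested family of thin sets with boundary of size at most $j$.

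Only finitely many members of $\N_k$ separate two given vertices. So in each component $C$ they are the oriented edges of a tree, the structure tree of \cite{DD}. At each node, the far sides of the incident edges are disjoint connected sets. Contracting them gives the piece at that node. A contracted vertex has degree at most $k$.

If $X$ is the vertex space of $\G$, the pieces form a Borel graph $\G'$ on $X'=X\sqcup\N_k$. Map $X'$ to $X$ by fixing $X$ and sending each $A\in\N_k$ to an endpoint of an edge of $\partial A$, in a Borel way. Integrating the counting measures of the fibers gives an invariant $\sigma$-finite measure satisfying (i). The pairs $\{A,A^c\}$ join the pieces of $C$ in the pattern of a tree. Thus the relation on $X'$ of coming from the same component of $\G$ is the free product of the relation of $\G'$ and the involution $A\mapsto A^c$. Its restriction to $X$ is the relation of $\G$, so (S1) gives (ii).

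Let $K,K'$ be as in (iii). No member of $\N_k$ separates them, because its far side from their piece meets at most one branch set of each. We will also use the following observation. If $A$ separates $K$ and $K'$, and $A=A_1\sqcup A_2$ with all three boundaries of size at most $k$, then $A_1$ or $A_2$ separates them. Indeed, the model that lies in $A$ has a branch set containing no edge of $\partial A_1\cup\partial A_2$, and this branch set is in $A_1$ or $A_2$.

Suppose (iii) fails. Choose a separating set $A$ with $j=|\partial A|$ minimal and, subject to this, crossing as few members of $\N_j$ as possible. By the observation $A$ is thin. Since $A\notin\N_j$, it crosses some $B\in\N_j$.

The boundary sizes of two opposite corners add up to at most $j+|\partial B|$. Call a corner \emph{large} if its boundary has more than $j$ edges. Its opposite corner then has fewer than $|\partial B|\le j$ boundary edges. If both $A$ and $A^c$ contained a large corner, these two corners would lie on the same side of $B$. Their opposite corners would partition the other side of $B$, contradicting the thinness of $B$. So one of $A,A^c$ is the union of two corners that are not large, and one of these corners separates $K$ and $K'$.

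A set that crosses neither $A$ nor $B$ has one side inside a corner, and so crosses no corner. Also $B$ crosses no corner. Our separating corner therefore crosses fewer members of $\N_j$ than $A$ does, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sofic}]
By (S2), it suffices to prove that a graphing is sofic if almost no component has a $K_\infty$ minor. A graphing is an increasing union of subgraphs of bounded degree, so by (S1) we may assume that the degrees are bounded.

By (S1) and exhaustion, every measured graph has a largest invariant set, modulo null sets, on which it is sofic. Call the complement its \emph{nonsofic part}. By Theorem \ref{XZ}, almost every component in this part has clique models of all finite orders.

Suppose that the nonsofic part $\G_0$ of our graphing is not null. Given $\G_{i-1}$, let $\Delta_{i-1}$ bound the degrees of $\G_0,\dots,\G_{i-1}$. Apply Lemma \ref{pieces} with $k_i=i(1+\Delta_{i-1})$, and let $\G_i$ be the nonsofic part of the result. By part (ii) of the lemma, almost every component of $\G_{i-1}$ has a piece in $\G_i$. By part (i) we may discard the exceptional null sets of all levels. Thus almost every component $C_0$ of $\G_0$ starts a sequence $C_0,C_1,\ldots$ in which $C_i$ is a piece of $C_{i-1}$ and has a clique model $K^i$ of order $2k_i+2$.

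Suppose that $A\subset V(C_0)$ with $|\partial A|\le i$ separates $K^i$ and $K^j$, where $j>i$. Let $A'$ consist of the vertices of $C_{i-1}$ whose preimage is contained in $A$. At most $i$ preimages meet both $A$ and $A^c$, so $|\partial A'|\le i+i\Delta_{i-1}=k_i$. The set $A'$ separates the two models in $C_{i-1}$, although both come from the piece $C_i$. This contradicts part (iii). By Lemma \ref{chain}, $C_0$ has a $K_\infty$ minor, contrary to our assumption.
\end{proof}

\section{A planar graph with no factor of iid spanning tree}

A spanning tree would let us delete a sparse set of edges so that all remaining cycles are sums of short cycles. We build a planar surface with an infinite hierarchy of longer and longer cycles. Each level repairs most of the damage from a sparse deletion before passing it to the next, so cycles survive at arbitrarily deep levels.

\subsection{A matching of the faces}

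A \emph{finite triangulation} is a simplicial triangulation of a closed oriented surface. Two faces \emph{touch} if they share a vertex. If the degrees are at most $7$, each face touches at most $18$ others. The \emph{clusters} of a set of faces are its components under touching. For a set $U$ of disjoint pairs of faces, let $c(U)$ be the number of clusters of the $2|U|$ faces involved.

\begin{lemma}\label{matching}
For every $\eta\in(0,1/2)$ there is a $\delta\in(0,1/4)$ such that the following holds for every $g$ and all sufficiently large $N$. A finite triangulation with $N$ faces and degrees at most $7$ has a perfect matching of its faces such that
\begin{itemize}
\item[(a)] in the multigraph of touching pairs and matched pairs, no matched pair lies on a cycle of length at most $g$;
\item[(b)] $c(U)\ge(1-\eta)|U|-N/g$ for every set $U$ of at most $\delta N$ matched pairs.
\end{itemize}
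\end{lemma}

\begin{proof}
The number $N$ is even. Take a uniform perfect matching, and let $1\le u\le\delta N$. A set of $2u$ faces is determined by one face from each cluster and the answers to at most $36u$ membership queries. So the number of such sets with at most $(1-\eta)u$ clusters is at most
\[
2^{36u}\sum_{j\le(1-\eta)u}\binom Nj\le 2^{36u}(2e)^u(N/u)^{(1-\eta)u}.
\]
Each is a union of matched pairs with probability at most $(2u/N)^u$. The expected number of those that are is at most $(2^{40}\delta^\eta)^u\le4^{-u}$, if $\delta$ is small. Hence, with probability at least $2/3$, (b) holds without the term $N/g$.

Call a matched pair \emph{bad} if it lies on a cycle of length at most $g$. There are $O_g(N^j)$ potential such cycles with $j$ matched pairs, each present with probability $O_g(N^{-j})$. By Markov's inequality, we may fix a matching as above with $O_g(1)$ bad pairs.

Given a bad pair $ab$, choose a pair $a'b'$ that is not bad and is at distance more than $g$ from it. Replace the two pairs by $aa'$ and $bb'$. A cycle of length at most $g$ through a new pair would contain an old path from $\{a,b\}$ to $\{a',b'\}$, or an old path from $a'$ to $b'$ avoiding that pair. Both are impossible, so the number of bad pairs drops. After $O_g(1)$ such switches (a) holds. Adding or removing a face changes the number of clusters by at most $3$, so the switches cause an error of $O_g(1)\le N/g$ in (b).
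\end{proof}

\subsection{The construction}

Fix $W=10^4$ and $\eta=2^{-W}/18000$. Take $\delta$ from Lemma \ref{matching}, and put $\eps=2^{-W}\delta/1000$. Below, ``bounded'' means bounded in terms of $W$ only.

Let $M$ be a finite triangulation with degrees at most $7$ and with a matching as in Lemma \ref{matching}, where $g$ is large. Within any ball of radius less than $g/2-1$ in the multigraph of (a), every matched pair is a bridge. We build a new triangulation $\Phi(M)$ in three steps.

\medskip\noindent\emph{Step 1: tubes.}
For each matched pair, remove the interiors of the two faces and join the holes by the three side faces of a triangular prism, respecting the orientation. We call this a \emph{tube}, and the two removed faces its \emph{mouths}. The result is a quadrangulation $Q$ with the same vertices as $M$. Its edges are the \emph{old} edges of $M$ and three \emph{new} edges for each tube. The \emph{waist} of a tube is the closed curve around its middle, which crosses each of its new edges once.

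Each quadrilateral has two opposite old edges, and each old edge lies on two quadrilaterals. So the quadrilaterals form cyclic \emph{belts}, whose lengths add up to $|E(M)|$. By orientability, a belt of length $m$ can be parametrized by $(\mathbb R/m\mathbb Z)\times[0,2W]$. Its old edges are the vertical segments at integer positions, and its two sides consist of new edges. Consecutive quadrilaterals of a belt lie in different tubes, so by (a) we may assume $m\ge3\cdot2^W$.

\medskip\noindent\emph{Step 2: wide belts.}
Retriangulate the inside of every belt as follows. For $0\le j\le2W$, draw the circle at height $j$, with vertices at those positions in $\{0,\dots,m-1\}$ that are divisible by $2^{\min(j,2W-j)}$. Join consecutive circles by vertical edges at their common positions. This gives $2\sum_{i=1}^W\lceil m/2^i\rceil\in[m,4m]$ cells, each with four or five sides and of width at most $2^W$. Join the center of each cell to its vertices.

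We obtain a triangulation $M'$, simplicial by (a), with degrees at most $28$ and with $6|E(M)|\le|E(M')|\le30|E(M)|$. The point of this step is that crossing a belt now takes $2W$ steps, while the constant $30$ does not depend on $W$.

\medskip\noindent\emph{Step 3: small degrees.}
Subdivide every triangle of $M'$ into nine by trisecting its sides. The added vertices have degree $6$, and the links of the vertices of $M'$ are disjoint induced cycles. Delete the vertices of $M'$, and triangulate each link by a zigzag with at most two diagonals at any vertex. The result $\Phi(M)$ is a triangulation with degrees at most $7$, and
\begin{equation}\label{size}
36\,|E(M)|\le|E(\Phi(M))|\le270\,|E(M)|.
\end{equation}

The complexes $Q$, $M'$ and $\Phi(M)$ live on the same surface, and we will push edges from one to another. Let $\sigma:\Phi(M)\to M'$ be the simplicial map that sends the link of each deleted vertex to that vertex, and the center of each subdivided triangle to one of its corners.

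For $0\le j<2W$, define $\psi_j$ from the graph of $M'$ to that of $Q$. It sends the vertex $(x,y)$ of a belt to $(\lfloor x\rfloor,0)$ if $y\le j$, and to $(\lfloor x\rfloor,2W)$ otherwise. It sends an edge to a path along the sides of the belt with at most $2^W$ new edges, together with one old edge if exactly one endpoint has height at most $j$. For a given edge, an old edge is needed for at most one value of $j$. The maps $\sigma$ and $\psi_j$ are obtained from the inclusions by homotopies that move points a bounded distance.

\medskip\noindent\emph{The limit.}
For each $n$, let $M_n^n$ be a large 6-regular triangulation of the torus, and put $M_k^n=\Phi(M_{k+1}^n)$ for $k=n-1,\dots,0$. There is a bounded $L$ such that, if $g>Lr$, every ball of radius $r$ in $\Phi(M)$ lies in a union of parts of $M$ of diameter at most $Lr$, joined by tubes along a tree. Such a union is planar if the parts are. So we can take $g=g_n\to\infty$, and then the torus, so large that all balls of radius $n$ in every $M_k^n$ lie in planar subsurfaces.

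Encode this tower as one marked graph $\Gamma_n$ of bounded degree. Its vertices are the tubes and the cells of all the complexes above, marked by level and type. Its marked edges record incidences, the way each complex is built from the previous one, and the maps $\sigma$ and $\psi_j$. By \eqref{size} the levels shrink geometrically, so a subsequence has a local weak limit $\Gamma$, which is unimodular.

The limit describes triangulations $M_0,M_1,\ldots$, not necessarily connected, whose components are infinite and planar. They satisfy $M_k=\Phi(M_{k+1})$, with the belts now bi-infinite strips. By (a), the tubes join the components of $M_{k+1}$ in the pattern of a forest. Condition on the root being a face of $M_0$, and let $G$ be its component in the dual graph of $M_0$. This is a 3-regular unimodular random planar graph.

We return to the unconditioned $\Gamma$ and give it iid labels. For a factor set $S$ of its vertices, write $|S|$ for its \emph{density}, the probability that it contains the root. Each $E(M_k)$ has positive density, and \eqref{size} holds for densities. For a factor set $U$ of tubes attached to $M_k$, let $c(U)$ be the density of finite clusters of their mouths. That is, $c(U)$ is the expected reciprocal size of the cluster of the root, counted as $0$ if the root is not such a mouth. Writing $F(M_k)$ for the set of faces, we claim that
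\begin{equation}\label{clusters}
c(U)\ge(1-\eta)|U|\qquad\text{whenever }|U|<\delta|F(M_k)|.
\end{equation}

First let $U$ be given by a rule of finite radius, and apply the rule to $\Gamma_n$ with iid labels. The numbers of chosen tubes and of clusters, divided by $|V(\Gamma_n)|$, converge in probability to $|U|$ and $c(U)$. Here we use that clusters with more than $s$ faces contribute at most $1/s$. So Lemma \ref{matching}(b) gives \eqref{clusters}. A general factor set $U$ is approximated in density by such sets $U'$. A face touches at most three clusters, so mass transport gives $|c(U)-c(U')|\le6|U\triangle U'|$. This proves the claim.

For a finite set $U$ of tubes in a fixed sample, we keep the counting meaning of $|U|$ and $c(U)$. Then $c(U)\ge|U|$, because the clusters and the tubes form a forest. So the inequality in \eqref{clusters} holds for every finite $U$ as well.

\subsection{Cycles survive sparse deletions}

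All homology has coefficients in $\mathbb F_2$. Put $H_k=H_1(M_k)$. Collapsing every waist in $M_k$ to a point gives $M_{k+1}$ with the centers of matched faces identified. These identifications follow a forest, so they do not change $H_1$. We obtain a linear map
\[
\pi:H_k\to H_{k+1}
\]
that kills the waists and sends a finite cycle of old edges to the same cycle in $M_{k+1}$.

From now on a \emph{cycle} is a finite or infinite edge set with all degrees even. Two cycles are \emph{homologous} if they differ by the boundary of a locally finite 2-chain. They then have the same intersection number with every class in $H_k$. A cycle on the surface $M_k$ is \emph{balanced} if it has even intersection with every waist. Every finite cycle is balanced, since each waist separates its component.

\begin{lemma}\label{shrink}
Let $D\subset E(M_k)$ be a factor set with $|D|\le2\eps|E(M_k)|$. Then there is a factor set $D'\subset E(M_{k+1})$ with $|D'|\le|D|/300$ such that every balanced cycle contained in $D$ is homologous to a cycle of old edges contained in $D'$.

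The same holds for every finite $D$, with cardinalities in place of densities and with finite 2-chains.
\end{lemma}

\begin{proof}
We treat both cases together. In the factor case, the counting below is done by mass transport.

By averaging, there is a $j$ such that $\psi_j\sigma$ uses an old edge for at most a $1/(2W)$ fraction of $D$. Let $B$ be the set of old edges in the image of $D$. Let $U$ be the set of tubes that have a new edge in this image. Then
\[
|B|\le\frac{|D|}{2W},\qquad |U|\le2^W|D|.
\]
In the factor case, \eqref{size} gives $|U|\le810\cdot2^W\eps\,|F(M_{k+1})|<\delta|F(M_{k+1})|$.

Call a cycle of $Q$ \emph{admissible} if it is balanced and consists of edges of $B$ and new edges of tubes in $U$. Every balanced cycle in $D$ is homologous to an admissible cycle, namely its image. Now remove from $U$ each tube whose new edges occur in no admissible cycle. In the factor case, $U$ remains a factor set: by compactness, it is enough to test the parity conditions in all finite balls.

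An admissible cycle $z$ contains zero or two new edges of each tube. If it contains two, they are opposite sides of one quadrilateral. Add the boundaries of all these quadrilaterals to $z$. This gives a homologous cycle $z'$ of old edges, each of which is in $B$ or on a mouth of $U$.

Call a cluster of mouths of $U$ \emph{plain} if none of its vertices is an endpoint of an edge in $B$. At a vertex of a plain cluster, an admissible cycle uses the new edges of an even number of mouths. Each mouth is used at two vertices by some admissible cycle, so a plain cluster has at least two faces. If it has exactly two, they share two vertices, and hence an edge $uv$. An admissible $z$ then uses either no new edge at these two mouths, or exactly the four at $u$ and $v$. In the second case $uv$ is added twice and cancels. Thus $z'$ has no edge on a plain cluster with two faces.

Let $S$ be the set of mouths in all the other clusters, and let $D'$ consist of $B$ and the edges of the faces in $S$. We have shown that $z'\subset D'$ for every admissible $z$.

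It remains to bound $|S|$. The plain clusters with two faces contribute $|U|-|S|/2$ to $c(U)$. The other plain clusters contribute at most $|S|/3$. The clusters that are not plain contribute at most $2|B|$, since a vertex belongs to at most one cluster. By \eqref{clusters},
\[
(1-\eta)|U|\le c(U)\le|U|-|S|/6+2|B|.
\]
Hence $|S|\le6\eta|U|+12|B|$, and
\[
|D'|\le|B|+3|S|\le\Big(\frac{37}{2W}+18\eta\,2^W\Big)|D|\le\frac{|D|}{300}.\qedhere
\]
\end{proof}

For $D\subset E(M_k)$, let $H(D)\subset H_k$ consist of the classes of the finite cycles in the dual graph of $M_k$ that cross no edge of $D$.

\begin{lemma}\label{survive}
\begin{itemize}
\item[(i)] Every class in $H_0$ is killed by $\pi^k$ for some $k$.
\item[(ii)] If $D$ and $D'$ are as in Lemma \ref{shrink}, then $H(D')\subset\pi H(D)$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose a class is represented by a finite cycle with $\ell$ edges. By the finite case of Lemma \ref{shrink}, its image under $\pi$ is represented by a cycle with at most $\ell/300$ edges. Iterating gives (i).

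For (ii), fix a sample, and let $\lambda$ be a linear functional on $H_{k+1}$ that vanishes on $\pi H(D)$. It suffices to show that $\lambda$ vanishes on $H(D')$.

Regard $\lambda\pi$ as a functional on the finite cycles of the dual graph of $M_k$. It vanishes on those that avoid $D$. So it extends to a functional on all finite sets of dual edges that vanishes on each dual edge not crossing $D$. In other words, $\lambda\pi$ is the intersection number with a set $z\subset D$. It vanishes on the dual cycle around each vertex, so $z$ is a cycle. It vanishes on the waists, so $z$ is balanced. Let $z'\subset D'$ be a homologous cycle of old edges.

Let $\gamma$ be a closed walk in the dual graph of $M_{k+1}$ that avoids $D'$. Replace each of its passages through a face by an arc in the half of the tube attached to that face. This gives a closed curve $\hat\gamma$ on $M_k$ that crosses the same old edges as $\gamma$ and satisfies $\pi[\hat\gamma]=[\gamma]$. Therefore
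\[
\lambda[\gamma]=z\cdot\hat\gamma=z'\cdot\hat\gamma=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
Suppose that for some factor forest $T$ the probability in the theorem is less than $\eps$. Apply its rule to the dual graph of $M_0$, using the labels on the faces. For each edge of $T$, choose a shortest dual path between its endpoints, breaking ties with the labels.

If a dual edge $e$ has both endpoints in one component of $T$, join them by the path in $T$, and replace each edge of that path by its chosen dual path. Adding $e$ and reducing modulo $2$ gives a finite dual cycle $\gamma_e$. Every finite cycle $\gamma$ made of such dual edges satisfies
\begin{equation}\label{sum}
\gamma=\sum_{e\in\gamma}\gamma_e.
\end{equation}
Indeed, the corresponding paths in $T$ add up to a finite cycle in a forest, which is empty.

Let $D_0$ consist of the edges of $M_0$ whose dual edge $e$ either has its endpoints in different components of $T$, or has $\pi^k[\gamma_e]\ne0$. This is a factor set. By Lemma \ref{survive}(i), we can fix $k$ so large that $|D_0|\le2\eps|E(M_0)|$. By \eqref{sum}, $\pi^kH(D_0)=0$.

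Define $D_{j+1}=D_j'$ by Lemma \ref{shrink}. This is possible for every $j$, because \eqref{size} gives inductively
\begin{equation}\label{decay}
|D_j|\le2\eps\,(9/10)^j\,|E(M_j)|.
\end{equation}
By Lemma \ref{survive}(ii), almost surely $H(D_j)\subset\pi^jH(D_0)=0$ for all $j\ge k$.

On the other hand, each waist in $M_j$ is homotopic to a closed dual walk within bounded distance of its tube. The tubes whose walk crosses $D_j$ have density at most a bounded multiple of $|D_j|$. All tubes of this level together have density $|E(M_{j+1})|/3\ge|E(M_j)|/810$. So by \eqref{decay}, for large $j$ some waist lies in $H(D_j)$ with positive probability.

But a waist is nonzero in $H_j$. To see this, take a side of a belt through its tube. It is an infinite cycle, and by the forest property it crosses the waist exactly once. This contradicts $H(D_j)=0$.
\end{proof}

\end{document}
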